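\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Noncompact atomic insulators]{Classification of the Plane Groups with Noncompact Atomic Insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the plane crystallographic groups for which symmetric, orthonormal, exponentially decaying Wannier functions can always be replaced by finitely supported ones, of the same symmetry type and in the same lattice model. Exactly eight of the seventeen groups have this property. One of them is the threefold rotation group $p3$, and this disproves a conjecture of Schindler and Bernevig. For the eight groups, the only condition is an inequality between multiplicity functions, and the Wannier functions are built from a short list of explicit polynomial filters. For each of the other nine, we exhibit an atomic insulator whose Wannier functions cannot have finite support.
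\end{abstract}

\maketitle

\section{Introduction}

A Wannier basis is an orthonormal basis, for a spectral subspace of a periodic operator, that consists of the lattice translates of finitely many localized vectors. When the operator commutes with a crystallographic group, one asks that these vectors be attached to points of space, and that they transform under the stabilizers of those points in a prescribed way. The subspace then carries an induced representation, known as a band representation (\cite{Z}). A subspace with an exponentially decaying basis of this kind is called an atomic insulator (see \cite{BEC}). The centers and symmetry types of its Wannier functions may differ from those of the orbitals out of which the ambient Hilbert space is built. In that case its orthogonal complement may have no such basis at all, and is then called fragile (\cite{PWV}).

As with wavelets, it is natural to ask when exponential decay can be improved to finite support. Chen et al.\ (\cite{CMST}) and Read (\cite{R}) showed that finite support is incompatible with a nonzero Chern number. Sathe, Harper and Roy (\cite{SHR}, \cite{SR}) proved that in dimension one, finitely supported orthonormal bases exist exactly when the spectral projection has finite range. The question for atomic insulators in the plane, where no topological obstruction remains, was raised by Schindler and Bernevig (\cite{SB}). They called an atomic insulator compact if it can be realized by finitely supported Wannier functions, and gave a sufficient condition for this. They proved that with twofold rotation symmetry an atomic insulator with fragile complement is never compact, while with fourfold symmetry it may be. For threefold symmetry they found an atomic insulator with no Wannier functions supported on fewer than $18$ sites, and conjectured that it has none of any finite size.

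We will show that this conjecture is false, and in fact that every atomic insulator for the threefold rotation group $p3$ is compact. We then settle the corresponding question for all seventeen plane groups. Every atomic insulator is compact for
\begin{equation}\label{good}
p1,\quad pg,\quad pm,\quad cm,\quad pmg,\quad pgg,\quad p3,\quad p31m,
\end{equation}
and noncompact ones exist for
\begin{equation}\label{bad}
p2,\quad pmm,\quad cmm,\quad p4,\quad p4m,\quad p6,\quad p6m,\quad p4g,\quad p3m1.
\end{equation}
The case of $p2$ is due to \cite{SB}. The last group in (\ref{bad}) contains no twofold rotation, and its obstruction is of a different kind. We work with ordinary unitary representations, and for the groups in (\ref{bad}) we do not attempt to decide which individual insulators are compact.

The Fourier transform turns the problem into one about matrices of trigonometric polynomials. We need such a matrix, or filter, with orthonormal columns and with a prescribed symmetry in each entry. Evaluating it at the points of the dual torus shows that one multiplicity function must dominate another. Our task is to pass from this inequality back to a filter. For $p3$, we reduce it to four cases, two of which are handled by filters of degree one. The other two rest on an identity that writes $1$ as a sum of only two squared moduli of suitable symmetry.

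Section \ref{basics} sets up band representations and their multiplicity functions and filters. Section \ref{construction} contains the construction for $p3$, ending with Theorem \ref{p3}. The remaining groups are treated in Section \ref{classification}, and the classification appears there as Theorem \ref{main}. We also show there that, for the groups in (\ref{good}), the size of the supports can be bounded independently of the number of bands. In Section \ref{examples} we apply the construction to fragile flat bands, to time reversal symmetry, and to a group in dimension three.

\section{Band representations, multiplicity functions and filters}
\label{basics}

Let $\Gamma$ be a plane group, that is, a discrete cocompact group of isometries of $\R^2$. Write $\Lambda$ for its lattice of translations, and $\Gamma_q$ for the finite stabilizer of a point $q$.

\begin{definition}
A {\bf band representation} is a unitary representation of $\Gamma$ on a Hilbert space $V=\bigoplus_{q\in X}V_q$, where $X\subset\R^2$ is a finite union of orbits, each $V_q$ is finite dimensional, and $gV_q=V_{gq}$ for $g\in\Gamma$. The points of $X$ are its {\bf sites}, and its {\bf rank} is $\sum_{q\in X/\Lambda}\dim V_q$.
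\end{definition}

Thus $V$ is a finite sum of representations induced from stabilizers. An intertwining operator $F:W\to V$ between band representations is {\bf local}, of range at most $R$, if it maps each $W_q$ into $\bigoplus_{|p-q|\le R}V_p$. Direct sums, products and adjoints of local operators are local.

For $\kappa\in\widehat\Lambda$, let $V(\kappa)$ be the subspace of the full product $\prod_qV_q$ on which $\Lambda$ acts by the character $\kappa$. Restriction to a set of representatives for $X/\Lambda$ identifies it with $\C^r$, where $r$ is the rank. The group $\Gamma$ permutes these fibers, and the Fourier transform identifies $V$ with the space of their square integrable sections. A bounded intertwining operator $F$ becomes multiplication by a matrix-valued function $F(\kappa):W(\kappa)\to V(\kappa)$, which we call its {\bf filter}. The operator is local exactly when the entries of its filter are trigonometric polynomials.

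\begin{definition}
A pair $(W,V)$ of band representations is an {\bf atomic insulator} if there is an intertwining isometry $F:W\to V$ with a continuous filter. It is {\bf compact} if there is a local isometry $F:W\to V$, and we then write $W\preceq V$.
\end{definition}

Here $V$ is the lattice model, and the Wannier functions centered at $q$ are the images under $F$ of an orthonormal basis of $W_q$. They can always be taken to decay exponentially. Indeed, approximating a continuous filter by trigonometric polynomials and averaging over $\Gamma/\Lambda$ gives a local operator $A$ close to $F$, and the isometry $A(A^*A)^{-1/2}$ has a real analytic filter. Compactness means that they can be taken to have finite support. The relation $\preceq$ is transitive and respects direct sums.

\begin{definition}
The {\bf multiplicity function} of $V$ is defined on the finite dimensional unitary representations $\pi$ of $\Gamma$ by
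\[
m_V(\pi)=\sum_{q\in X/\Gamma}\dim\Hom_{\Gamma_q}(\pi,V_q).
\]
\end{definition}

The following facts are standard in band theory. We include the proof, since we will use both directions.

\begin{prop}\label{mult}
If $(W,V)$ is an atomic insulator, then $m_W\le m_V$. Conversely, if $m_W\le m_V$ and the rank of $W$ is less than that of $V$, then $(W,V)$ is an atomic insulator.
\end{prop}

\begin{proof}
By Frobenius reciprocity, $m_V(\pi)=\dim\Hom_\Gamma(\pi,\prod_qV_q)$. Every map in this space takes values in the sum of the fibers $V(\kappa)$ over the finitely many $\kappa$ that occur in $\pi|_\Lambda$. A continuous isometric filter is injective and equivariant at every point, and the first statement follows.

For the second, let $\Gamma^\kappa$ be the stabilizer of $\kappa$, and let $\tau$ be an irreducible representation of $\Gamma^\kappa$ in which $\Lambda$ acts by $\kappa$. The multiplicity of $\tau$ in $V(\kappa)$ is $m_V(\Ind_{\Gamma^\kappa}^\Gamma\tau)$. Hence there is an injective $\Gamma^\kappa$-map $W(\kappa)\to V(\kappa)$ for every $\kappa$.

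Triangulate $\widehat\Lambda$ invariantly, in such a way that the stabilizer of each simplex fixes it pointwise. We define a continuous equivariant field $A$ of injective maps, working on one simplex in each orbit. At the vertices we use the maps just found. Over an edge, the maps that commute with the stabilizer of the edge form a vector bundle. In each fiber the injective ones are the complement of a proper complex algebraic subset, and so form a nonempty connected open set. Thus $A$ extends over the edges. The stabilizer of a triangle is $\Lambda$, which imposes no condition. The space of injective complex matrices with more rows than columns is simply connected, so $A$ extends over the triangles too. Now take $F=A(A^*A)^{-1/2}$.
\end{proof}

Some local unitary operators come from moving sites (see \cite{BEC}, \cite{EPW}). If $\Gamma_q\subseteq\Gamma_{q'}$, we may regard each $V_{gq}$ as attached to $gq'$, and the identity map then has range $|q-q'|$. Choose points $q_i$ whose stabilizers represent the conjugacy classes of maximal finite subgroups of $\Gamma$. Up to a local unitary, every band representation is then a sum of the {\bf elementary} ones $\Ind_{\Gamma_{q_i}}^\Gamma\rho$, with $\rho$ irreducible. We will write such sums additively, and identify $V$ with its vector of coefficients $V(i,\rho)\ge0$. Clearly $W\le V$ coefficientwise implies $W\preceq V$.

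In particular, $\ell^2(\Gamma)$ can be attached to any of the $q_i$. It follows that the band representations
\[
C_i=\sum_\rho(\dim\rho)\Ind_{\Gamma_{q_i}}^\Gamma\rho
\]
are all equivalent by local unitaries. These are the mobile clusters of \cite{SB}, and the next lemma is a form of the sufficient condition given there.

\begin{lemma}\label{cluster}
Suppose that the groups $\Gamma_{q_i}$ are cyclic. Let $D=V-W$ and $e_i=\min_\rho D(i,\rho)$. After changing $V$ by a local unitary, and without changing $\sum e_i$, we may assume that the $e_i$ are all nonnegative or all nonpositive. In particular, if $\sum e_i\ge0$, then $W\preceq V$.
\end{lemma}

\begin{proof}
If $e_i>0>e_j$, then $V$ contains $C_i$. Replacing it by $C_j$ lowers $e_i$ by one and raises $e_j$ by one, and we repeat this as long as possible. If $\sum e_i\ge0$, we end with $D\ge0$.
\end{proof}

\section{Explicit construction of Wannier functions with threefold symmetry}
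\label{construction}

Identify the plane with $\C$, and let $\omega=e^{2\pi i/3}$ and $\Lambda=(1-\omega)\Z[\omega]$. In this section $\Gamma$ is the group $p3$ of all maps $u\mapsto\omega^nu+\lambda$ with $\lambda\in\Lambda$. Its centers of rotation are the points of $\Z[\omega]$. They form three orbits, according to the class $[u]$ in $\Z[\omega]/\Lambda=\Z_3$. The nine elementary band representations are
\[
L_{xj}=\ell^2(x+\Lambda),\qquad (x,j)\in\Z_3^2,
\]
where the element $g:u\mapsto\omega^nu+\lambda$ acts by $\delta_u\mapsto\omega^{-jn}\delta_{gu}$. So a band representation is a function from $\Z_3^2$ to the nonnegative integers.

We will call the three sets $\{x\}\times\Z_3$ {\bf columns}, and reserve the word {\bf line} for the nine sets $\{j=r+mx\}$, of slope $m$. For $r,m\in\Z_3$, let $\chi_{r,m}$ be the character of $\Gamma$ that sends $u\mapsto\omega^nu+(1-\omega)v$ to $\omega^{-rn-m[v]}$. Its value on the rotation through $2\pi/3$ about $v$ is $\omega^{-r-m[v]}$. Therefore
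\begin{equation}\label{lines}
m_V(\chi_{r,m})=\sum_{x\in\Z_3}V(x,r+mx).
\end{equation}
We call an integer-valued function on $\Z_3^2$ {\bf admissible} if its sum over every line is nonnegative. By Proposition \ref{mult}, $V-W$ is admissible for every atomic insulator $(W,V)$.

To write down filters, let $B$ be the convolution algebra of finitely supported functions on $\Z[\omega]$. We view its elements as trigonometric polynomials in the unimodular variables $t_n=\delta_{\omega^n}$, $n\in\Z_3$, which satisfy $t_0t_1t_2=1$. Thus $\overline{\delta_u}=\delta_{-u}$. Let $B_{xj}$ consist of the elements that are supported on $x+\Lambda$ and are multiplied by $\omega^j$ under the rotation $t_n\mapsto t_{n+1}$. This grades $B$ by $\Z_3^2$, and $\overline{B_p}=B_{-p}$.

Convolution by an element of $B_{v-w}$ is a local operator from $L_w$ to $L_v$, and its adjoint is convolution by the conjugate element. Hence, to show that $\sum_bL_{w_b}\preceq\sum_aL_{v_a}$, we need a matrix $F$ with
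\begin{equation}\label{filter}
F_{ab}\in B_{v_a-w_b}\qquad\mbox{and}\qquad F^*F=I.
\end{equation}
The basic elements of $B$ are
\[
\alpha_m=\frac13\sum_{n\in\Z_3}\omega^{-mn}t_n\in B_{1m},\qquad m\in\Z_3,
\]
which we also denote by $\alpha=\alpha_0$, $\beta=\alpha_1$ and $\gamma=\alpha_2$. They generate $B$ as an algebra, since they span the $t_n$ and $t_n^{-1}=t_{n+1}t_{n+2}$.

\begin{lemma}\label{symmetry}
Admissibility and the relation $\preceq$ are both preserved by the translations of $\Z_3^2$, by the map $p\mapsto-p$, and by the shear $(x,j)\mapsto(x,j+x)$.
\end{lemma}

\begin{proof}
All of these maps permute the lines. Every local operator from $L_w$ to $L_v$ is convolution by an element of $B_{v-w}$, so it remains to transform the solutions of (\ref{filter}). A translation does not change the differences $v_a-w_b$. For $p\mapsto-p$, conjugate every entry. For the shear, apply the $*$-automorphism $t_n\mapsto\omega^{-n}t_n$. It sends $\alpha_m$ to $\alpha_{m+1}$, and hence $B_{x,j}$ to $B_{x,j+x}$.
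\end{proof}

The third of the following identities is the one on which our construction depends.

\begin{lemma}\label{identities}
We have $\overline{\alpha_m}=\alpha_m^2-\alpha_{m+1}\alpha_{m+2}$ for each $m$, and
\begin{gather}
|\alpha|^2+|\beta|^2+|\gamma|^2=1,\label{three}\\
\bigl|\gamma^2-2\alpha\beta\bigr|^2+\bigl|\,|\alpha|^2+i|\beta|^2\bigr|^2=1.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Expanding gives $\alpha^2-\beta\gamma=\frac13(t_0t_1+t_1t_2+t_2t_0)=\bar\alpha$. The automorphism in the last proof gives the other values of $m$. Equation (\ref{three}) is Parseval's identity on $\Z_3$. For (\ref{two}), use
\[
|P-2Q|^2=2|P-Q|^2-|P|^2+2|Q|^2
\]
with $P=\gamma^2$ and $Q=\alpha\beta$. Since $P-Q=\bar\gamma$, we obtain
\[
|\gamma^2-2\alpha\beta|^2=1-(1-|\gamma|^2)^2+2|\alpha|^2|\beta|^2=1-|\alpha|^4-|\beta|^4.\qedhere
\]
\end{proof}

Now set
\begin{gather*}
\sigma=|\alpha|^2+i|\beta|^2,\qquad s=|\sigma|^2,\\
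a=\bar\alpha^2,\qquad b=\bar\beta^2,\qquad c=\bar\gamma^2-2\bar\alpha\bar\beta,\qquad h=(1-\omega s)c.
\end{gather*}
Then $\sigma,s\in B_{00}$, $a\in B_{10}$, $b\in B_{11}$ and $c,h\in B_{12}$. Since $|1-\omega s|^2=1+s+s^2$, Equation (\ref{two}) gives
\begin{equation}\label{abc}
|a|^2+|b|^2=s,\qquad |c|^2=1-s,\qquad |h|^2=1-s^3.
\end{equation}
So $(a,b,c)$ is a unit vector with the same symmetry as $(\alpha,\beta,\gamma)$. What has been gained is that $|a|^2+|b|^2$ is the squared modulus of a single invariant polynomial.

\begin{prop}\label{four}
The following relations hold.
\begin{enumerate}
\item $L_{12}\preceq L_{00}+L_{20}+L_{22}$.
\item $L_{01}+L_{02}\preceq L_{10}+L_{11}+L_{22}+L_{20}$.
\item $L_{12}+L_{21}\preceq L_{00}+L_{01}+L_{22}+L_{00}+L_{10}$.
\item $L_{02}+L_{02}+L_{01}\preceq L_{10}+L_{22}+L_{11}+L_{10}+L_{22}+L_{20}$.
\end{enumerate}
\end{prop}

\begin{proof}
With the summands in the order written, we use the filters
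\[
F_1=\begin{pmatrix}\bar\gamma\\ \beta\\ \alpha\end{pmatrix},\qquad
F_2=\begin{pmatrix}
\gamma/\sqrt2&\beta\\
\alpha&\gamma/\sqrt2\\
\bar\gamma/\sqrt2&-\bar\alpha\\
-\bar\beta&\bar\gamma/\sqrt2
\end{pmatrix},
\]
\[
F_3=\begin{pmatrix}
\bar c&0\\
\bar b&\sigma\bar a^2\\
a&-\sigma\bar ab\\
0&h\\
0&s\bar b
\end{pmatrix},\qquad
F_4=\begin{pmatrix}
b&0&\sigma ab\bar c\\
\bar a&0&\sigma|a|^2\bar c\\
c&0&-\sigma as\\
0&sb&h\\
0&s\bar a&0\\
0&\bar h&-s\bar b
\end{pmatrix}.
\]
Adding degrees in $\Z_3^2$ shows that each entry lies in the space required by (\ref{filter}). The columns of $F_1$ and $F_2$ are unit vectors by (\ref{three}). The inner product of the two columns of $F_2$ is $(\bar\gamma\beta+\bar\alpha\gamma-\gamma\bar\alpha-\beta\bar\gamma)/\sqrt2=0$.

For the other two filters we use (\ref{abc}). The first column of $F_3$ is a unit vector. Its inner product with the second is $b\sigma\bar a^2-\sigma\bar a^2b=0$, and the squared length of the second is
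\[
s|a|^2(|a|^2+|b|^2)+1-s^3+s^2|b|^2=1.
\]
The first two columns of $F_4$ are orthogonal unit vectors. Their inner products with the third are
\[
\sigma a\bar c\,(|b|^2+|a|^2-s)=0\qquad\mbox{and}\qquad s\bar bh-hs\bar b=0.
\]
Finally, the squared length of the third is
\[
s|a|^2\bigl(s(1-s)+s^2\bigr)+1-s^3+s^2|b|^2=1.\qedhere
\]
\end{proof}

We can now show that these four relations suffice. Decomposing a multiplicity function into indecomposable ones is the method used to list fragile phases in \cite{SEX}. Here we must in addition keep track of $W$.

\begin{theorem}\label{p3}
Let $W$ and $V$ be band representations of $p3$. If $V-W$ is admissible, then $W\preceq V$. In particular, every atomic insulator for $p3$ is compact.
\end{theorem}

\begin{proof}
Let $D=V-W$, and let $n$ be the sum of its nine values. Three parallel lines cover $\Z_3^2$, so $n\ge0$, and we argue by induction on $n$. The column and the three lines through a point $p$ cover every other point once. Hence
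\begin{equation}\label{radon}
3D(p)=D(\mbox{column of }p)+\sum_{\ell\ni p}D(\ell)-n,
\end{equation}
where $D$ of a set means the sum over that set. If $n=0$, all line sums vanish. Then $D$ is constant on each column, the three constants add up to zero, and Lemma \ref{cluster} applies.

Suppose that $n>0$. It is enough to find a relation $W'\preceq V'$ such that $W'\le W$, the rank of $V'$ exceeds that of $W'$, and $D-(V'-W')$ is admissible. For then
\[
W\preceq W-W'+V'\preceq V,
\]
the second step by the inductive hypothesis.

Call a line positive if $D(\ell)>0$. There is at least one of each slope. If the three lines through some point $p$ are positive, take $W'=0$ and $V'=L_p$. So assume that no three positive lines are concurrent. The lines $j=r_m+mx$, $m\in\Z_3$, are concurrent exactly when $r_0+r_1+r_2=0$. Since the sum of two two-element subsets of $\Z_3$ is all of $\Z_3$, at most one slope has more than one positive line.

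By Lemma \ref{symmetry}, we may therefore assume that the only positive lines of slopes $0$ and $1$ are $j=0$ and $j=x$. Each has sum $n$. The third line through the origin, $x+j=0$, has sum $0$. Let $n_1$ and $n_2$ be the sums over $x+j=1$ and $x+j=2$. Applying $p\mapsto-p$ if necessary, we have $n_1\ge n_2$. By (\ref{radon}), $n_1-n_2=3(D(0,1)-D(0,2))$. So there are integers $k,l\ge0$ with
\begin{equation}\label{sums}
n_2=k,\qquad n_1=k+3l,\qquad n=2k+3l.
\end{equation}
Equation (\ref{radon}) now determines $D$ up to a constant on each column:
\begin{equation}\label{table}
\begin{array}{c|ccc}
&x=0&x=1&x=2\\ \hline
j=0&k+2l-d_0&k+2l-d_1&k+l-d_2\\
j=1&l-d_0&k+l-d_1&-d_2\\
j=2&-d_0&-d_1&k+2l-d_2
\end{array}
\end{equation}
The line $x+j=0$ shows that $d_0+d_1+d_2=k+2l>0$. The minimum on column $x$ is $-d_x$, so by Lemma \ref{cluster} we may assume that every $d_x\ge0$.

The differences $V'-W'$ of the four relations in Proposition \ref{four} are themselves of the form (\ref{table}). Their parameters $(k,l;d_0,d_1,d_2)$ are, in order,
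\[
(1,0;0,1,0),\qquad(1,0;1,0,0),\qquad(0,1;0,1,1),\qquad(0,1;2,0,0).
\]
The image of relation (1) under $p\mapsto-p$ has $W'=L_{21}$ and parameters $(1,0;0,0,1)$. By (\ref{sums}), subtracting any of these from $D$ leaves an admissible function, as long as $k$ and $l$ stay nonnegative. It remains to arrange that $W'\le W$, and for this we use $W\ge-D$.

Suppose first that $k\ge1$. If $d_1>0$, then $W$ contains $L_{12}$, and we use relation (1). If $d_2>0$, then $W$ contains $L_{21}$, and we use the image of (1). Otherwise $d_0=k+2l$, so that $W$ contains $L_{01}+L_{02}$, and we use (2).

Suppose finally that $k=0$, so that $l\ge1$. The map $(x,j)\mapsto(x+1,j-x)$ then preserves the form of (\ref{table}) and permutes the $d_x$ cyclically. If two of the $d_x$ are positive, we may thus assume that they are $d_1$ and $d_2$. In this case $W$ contains $L_{12}+L_{21}$, and we use (3). If only one is positive, we may assume that $d_0=2l$. Then $W$ contains $L_{01}+2L_{02}$, and we use (4).
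\end{proof}

\section{A classification of the plane groups}
\label{classification}

We turn to the other sixteen groups, whose presentations and finite subgroups can be found in \cite{CBG}. For six of them, mobile clusters are all that is needed.

\begin{prop}\label{easy}
Let $\Gamma$ be one of $p1$, $pg$, $pm$, $cm$, $pmg$ and $pgg$. If $m_W\le m_V$, then $W\preceq V$.
\end{prop}

\begin{proof}
The first two groups are torsion free, so every band representation is a multiple of $\ell^2(\Gamma)$. The multiple is the value of the multiplicity function at the trivial character. The other four have presentations
\begin{align*}
pm&=\langle g_1,g_2,t\mid g_i^2=1,\ g_it=tg_i\rangle,\\
cm&=\langle g_1,t\mid g_1^2=1,\ g_1t^2=t^2g_1\rangle,\\
pmg&=\langle g_1,g_2,g_3\mid g_i^2=1,\ g_3g_1g_2=g_1g_2g_3\rangle,\\
pgg&=\langle g_1,g_2,t\mid g_i^2=1,\ g_1g_2=t^2\rangle,
\end{align*}
in which the subgroups $\langle g_i\rangle$ represent the classes of maximal finite subgroups. In each case, any assignment of signs to the $g_i$ extends to a character $\chi$ of $\Gamma$. Choose the signs at which the minima $e_i$ of Lemma \ref{cluster} are attained. Then $\sum e_i=m_V(\chi)-m_W(\chi)\ge0$.
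\end{proof}

Next we realize $p31m$ as the group generated by $p3$ and the reflection $\mu(u)=-\bar u$. Its maximal finite subgroups are represented by the dihedral group $\Gamma_0$ of order six and the cyclic group $\Gamma_1$ of order three. Let $A_+$, $A_-$ and $E$ be induced from the trivial, sign and two-dimensional representations of $\Gamma_0$.

The map $M\delta_u=\delta_{\mu(u)}$ is a linear automorphism of $B$, and it exchanges $\alpha_m$ with $\overline{\alpha_m}$. The representation of $p31m$ induced from $L_p$ is
\[
I_p=L_p\oplus L_{-p},\qquad \mu(f,f')=(Mf',Mf).
\]
We have $I_{00}=A_++A_-$ and $I_{01}=E$. The remaining elementary band representations are $N_j=I_{1j}$, $j\in\Z_3$. The two clusters are $A_++A_-+2E$ and $N_0+N_1+N_2$.

\begin{lemma}\label{mirror}
For each $j\in\Z_3$, we have $E\preceq N_{j+1}+N_{j+2}$ and $N_j\preceq A_++A_-+E$.
\end{lemma}

\begin{proof}
Both claims have the form $I_w\preceq\sum_vI_v$, where every line through $w$ contains one of the points $\pm v$ outside the column of $w$. For $w=(1,j)$ this is clear, since the points $\pm v$ fill column $0$. For $w=(0,1)$, the line of slope $m$ contains $(1,m+1)$ and $-(1,m-1)$, and $m+1$ and $m-1$ cannot both equal $j$.

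Choose one such point on each of the three lines. Let $f$ be the column whose entry at the point $w+(1,m)$ or $w-(1,m)$ so chosen is $\alpha_m$ or $\overline{\alpha_m}$ respectively, and whose other entries are zero. Multiply by $i$ the entries in the second summand of each $I_v$. By (\ref{three}), $f$ defines a local isometry on $L_w$ for the subgroup $p3$. It extends uniquely to an intertwining operator on $I_w$. If the part of $f$ in $I_v$ is $(f_1,if_2)$, then the same part of the second column is
\[
(iMf_2,Mf_1)=(i\bar f_2,\bar f_1).
\]
These two vectors are orthogonal and have the same length. So the extension is a local isometry.
\end{proof}

\begin{prop}\label{p31m}
Let $\Gamma=p31m$. If $m_W\le m_V$, then $W\preceq V$.
\end{prop}

\begin{proof}
Conjugation by $\mu$ takes $\chi_{r,m}$ to $\chi_{-r,m}$. So $\chi_{0,j}$ extends in two ways to a character of $\Gamma$, while $\chi_{1,j}$ induces a two-dimensional representation. Evaluating the multiplicity functions at these, we find that $D=V-W$ satisfies
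\begin{equation}\label{ineq}
D(A_\pm)+D(N_j)\ge0,\qquad D(E)+D(N_{j+1})+D(N_{j+2})\ge0
\end{equation}
for all $j$. We show that (\ref{ineq}) implies $W\preceq V$, by induction on the sum of the nine left sides. Neither (\ref{ineq}) nor Lemma \ref{mirror} distinguishes among the indices, so we may suppose that $D(N_0)$ is the least of the $D(N_j)$. Put $d=-D(N_0)$. Then $D(A_\pm)\ge d$.

Suppose that $D(E)\ge2d$. If $d\ge0$, then $V$ contains $d$ copies of $A_++A_-+2E$. If $d<0$, it contains $|d|$ copies of $N_0+N_1+N_2$. In either case, exchanging these for copies of the other cluster makes $D\ge0$.

Suppose instead that $D(E)<2d$. By (\ref{ineq}), both $D(N_1)$ and $D(N_2)$ exceed $D(N_0)$. Hence the five inequalities in (\ref{ineq}) that do not involve $N_0$ are strict. Moreover, $d>0$ or $D(E)<0$, so $W$ contains $N_0$ or $E$. Replace that summand by $A_++A_-+E$ or by $N_1+N_2$ respectively, as Lemma \ref{mirror} allows. This lowers the five strictly positive left sides by one and leaves the other four unchanged, so the inductive hypothesis applies.
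\end{proof}

We now come to the obstructions. The first is found by looking at an outermost point of a support, as in the treatment of twofold rotations in \cite{SB}. Write $h_q$ for the half-turn about $q$.

\begin{lemma}\label{rigid}
Suppose that for every site $p$ of $V$, the half-turn $h_p$ belongs to $\Gamma$ and acts on $V_p$ as a scalar. Let $h_q\in\Gamma$, and let $f\in V$ be a finitely supported eigenvector of $h_q$ that is orthogonal to its translates by nonzero elements of $\Lambda$. Then $f$ is supported at $q$.
\end{lemma}

\begin{proof}
Let $p$ be a point of the support at maximal distance from $q$, and suppose that $p\ne q$. Then $h_ph_q$ is a nonzero translation, so
\[
0=\langle h_ph_qf,f\rangle=\pm\langle h_pf,f\rangle.
\]
The support of $f$ lies in the closed disc with center $q$ and with $p$ on its boundary. This disc meets its image under $h_p$ only at $p$. Thus $\langle h_pf,f\rangle=\pm\|f_p\|^2\ne0$, a contradiction.
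\end{proof}

\begin{prop}\label{halfturn}
Each of the groups $p2$, $pmm$, $cmm$, $p4$, $p4m$, $p6$, $p6m$ and $p4g$ has a noncompact atomic insulator.
\end{prop}

\begin{proof}
Each of the first seven can be written as $\Lambda\rtimes\Gamma_0$ with $h_0\in\Gamma_0$. Let $2p_1,2p_3$ be a basis of $\Lambda$, and let $p_2=p_1+p_3$. Then $h_0=h_{p_1}h_{p_2}h_{p_3}$. Take
\[
W=\Ind_{\Gamma_0}^\Gamma1,\qquad V=\bigoplus_{i=1}^3\Ind_{\langle h_{p_i}\rangle}^\Gamma1,
\]
with the $i$th summand attached to the orbit of $p_i$. Their ranks are $1$ and at least $3$.

In a finite dimensional unitary representation $\pi$, let $P_i$ be the projection onto the vectors fixed by $h_{p_i}$. A vector annihilated by all three $P_i$ has eigenvalue $-1$ for each $h_{p_i}$, and hence for $h_0$. So the map $(P_1,P_2,P_3)$ is injective on the vectors fixed by $\Gamma_0$. This shows that $m_W(\pi)\le m_V(\pi)$, and $(W,V)$ is an atomic insulator by Proposition \ref{mult}.

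A half-turn is central in the stabilizer of its center, so $h_p$ acts trivially on each $V_p$. By Lemma \ref{rigid}, a finitely supported Wannier function centered at $0$ would be supported at $0$. But $0$ is not a site of $V$.

In $p4g$ the mirror lines form a square grid, with a fourfold rotation at the center of each square. The stabilizer of a vertex $q$ is generated by two commuting reflections $\mu_1$ and $\mu_2$, which are conjugate in $\Gamma$. Let $\rho_i$ be the nontrivial character of $\Gamma_q$ with $\rho_i(\mu_i)=1$. Its multiplicity in $\pi$ is the dimension of the space fixed by $\mu_i$, minus that of the space fixed by $\Gamma_q$. This does not depend on $i$. So $W=\Ind\rho_1$ and $V=2\Ind\rho_2$ form an atomic insulator, again by Proposition \ref{mult}. By Lemma \ref{rigid}, a finitely supported Wannier function centered at $q$ would lie in $V_q$, which does not contain $\rho_1$.
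\end{proof}

The last group has no half-turns. Its obstruction comes from a mirror line in the dual torus that passes through a fixed point of the rotation.

\begin{prop}\label{p3m1}
The group $p3m1$ has a noncompact atomic insulator.
\end{prop}

\begin{proof}
This group is generated by $p3$ and $u\mapsto\bar u$, and $\Gamma_0$ acts on $B$ by all permutations of $t_0,t_1,t_2$. Let $\Gamma$ act on each $\ell^2(x+\Lambda)$ by permuting the sites, let $\varepsilon$ be the orientation character, and take
\[
W=\ell^2(\Lambda),\qquad V=\ell^2(1+\Lambda)\oplus\bigl(\ell^2(\Lambda)\otimes\varepsilon\bigr).
\]
A local operator from $W$ to $V$ is given by a pair $(f,g)$, where $f\in B_{10}$ is symmetric and $g\in B_{00}$ is antisymmetric. One such pair is $A=(\alpha,|\beta|^2-|\gamma|^2)$. Where $\alpha=0$, Lemma \ref{identities} gives $\beta\gamma=0$ and $|\beta|^2+|\gamma|^2=1$. So the filter of $A$ never vanishes, and $A(A^*A)^{-1/2}$ shows that $(W,V)$ is an atomic insulator.

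Suppose that some pair satisfies $|f|^2+|g|^2=1$, and restrict it to the circle $(t_0,t_1,t_2)=(z^{-2},z,z)$. There $g$ vanishes. So $f$ becomes a trigonometric polynomial of modulus one, and hence a unimodular multiple of some $z^N$. Each monomial in $f$ has total degree $1$ modulo $3$, so $N\equiv1\pmod3$.

On the other hand, $f$ is invariant under the rotation. The rotation fixes the point $(1,1,1)$ of the torus, and fixes no nonzero cotangent vector there. So the differential of $f$ vanishes at that point, which forces $N=0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
For a plane group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item Every atomic insulator for $\Gamma$ is compact.
\item For band representations of $\Gamma$, we have $W\preceq V$ if and only if $m_W\le m_V$.
\item $\Gamma$ is one of $p1$, $pg$, $pm$, $cm$, $pmg$, $pgg$, $p3$ and $p31m$.
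\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{mult}, $W\preceq V$ always implies $m_W\le m_V$, and (2) implies (1). Equation (\ref{lines}), Theorem \ref{p3} and Propositions \ref{easy} and \ref{p31m} show that (3) implies (2). Propositions \ref{halfturn} and \ref{p3m1} show that (1) fails for the other nine groups.
\end{proof}

\begin{cor}
For each group $\Gamma$ in (\ref{good}) there is a number $R$ such that every atomic insulator for $\Gamma$, whatever its rank, has Wannier functions supported within distance $R$ of their centers.
\end{cor}

\begin{proof}
Only finitely many stabilizers occur among the points of a compact fundamental region. So the reduction to elementary summands moves sites by a bounded distance. For sums of elementary representations, our proofs show that $W\preceq V$ is equivalent to a finite system of homogeneous linear inequalities, with integer coefficients, in the vector $(W,V)$. By Gordan's lemma, the nonnegative integer solutions of such a system form a finitely generated monoid. Choose a local isometry for each generator, and take direct sums.
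\end{proof}

\section{Examples}
\label{examples}

We return to $p3$ and the notation of Section \ref{construction}. A local isometry $F:W\to V$ gives a Hamiltonian $H=I-2FF^*$ of finite range, whose spectrum is contained in $\{-1,1\}$. The fibers of its upper band have multiplicities $m_V-m_W$. Theorem \ref{p3} therefore realizes every admissible function by an exactly flat band whose projection has finite range.

By (\ref{radon}), the sum $\sum e_x$ of the column minima of $V-W$ depends only on the line sums. It is nonnegative for a band representation, so the upper band is fragile whenever $\sum e_x<0$. We begin with the smallest such case.

\begin{example}
The sites of $V=L_{10}+L_{22}+L_{21}$ form a honeycomb, and those of $W=L_{00}$ are the centers of its hexagons. The filter $(\alpha,\bar\beta,\bar\gamma)^t$ gives a Wannier function on the six vertices of one hexagon, with nine coefficients of modulus $\frac13$. Here $\sum e_x=-1$, so the complement is fragile and Lemma \ref{cluster} does not apply.
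\end{example}

Our second example shows that filters of degree one do not always suffice.

\begin{example}
Let $W=2L_{02}+L_{01}$ and $V=2L_{10}+2L_{22}+L_{11}+L_{20}$, as in part (4) of Proposition \ref{four}. Wannier functions supported on single hexagons would give a filter of the block form
\[
\begin{pmatrix}
\beta X&\gamma\xi\\
\bar\alpha Y&\bar\gamma\eta\\
\gamma u&\alpha\lambda\\
\bar\gamma u'&\bar\beta\lambda'
\end{pmatrix}.
\]
Here $X$ and $Y$ are constant $2\times2$ matrices, $\xi$ and $\eta$ are columns, $u$ and $u'$ are rows, and $\lambda$ and $\lambda'$ are scalars.

The functions $|\alpha|^2$, $|\beta|^2$ and $|\gamma|^2$ are linearly independent. So the diagonal blocks of $F^*F=I$ show that $X$ and $Y$ are unitary, that $u$, $u'$, $\lambda$ and $\lambda'$ have length one, and that $\|\xi\|^2+\|\eta\|^2=1$. The functions $\bar\beta\gamma$ and $\alpha\bar\gamma$ are also independent. So the off-diagonal block gives $X^*\xi=-\lambda'u'^*$ and $Y^*\eta=-\lambda u^*$. Hence $\|\xi\|=\|\eta\|=1$, which is impossible.

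The entries of $F_4$, however, have degree at most $8$ in the $\alpha_m$ and their conjugates. Thus this insulator has Wannier functions supported within distance $8$ of their centers, in units of the honeycomb edge. Its complement is a fragile band of rank three, with $\sum e_x=-2$.
\end{example}

Next we add time reversal symmetry, in the form of complex conjugation.

\begin{example}
Conjugating coefficients carries $L_{x,j}$ to $L_{x,-j}$. It fixes $\alpha$ and exchanges $\beta$ with $\gamma$. Suppose that $W$ and $V$ are complexifications of real band representations, so that they are even functions of $j$. If $V-W$ is admissible, then the Wannier functions can be chosen real.

To see this, we follow the proof of Theorem \ref{p3}. The operators in Lemma \ref{cluster} are real. A point $(x,j)$ with $j\ne0$ can be added to $W$ together with $(x,-j)$, since no line contains both. When no point can be added, the symmetry $j\mapsto-j$ shows that the slopes $1$ and $2$ have one positive line each, that these lines meet on $j=0$, and that $l=0$. So only $F_1$ and $F_2$ are used, after one shear, possibly the map $p\mapsto-p$, and a horizontal translation. The sheared filters are
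\[
\begin{pmatrix}\bar\alpha\\ \gamma\\ \beta\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix}
\alpha/\sqrt2&\gamma\\
\beta&\alpha/\sqrt2\\
\bar\alpha/\sqrt2&-\bar\beta\\
-\bar\gamma&\bar\alpha/\sqrt2
\end{pmatrix}.
\]
They map $L_{10}$ to $L_{00}+L_{22}+L_{21}$, and $L_{01}+L_{02}$ to $L_{11}+L_{12}+L_{21}+L_{22}$. Both commute with conjugation.
\end{example}

The last example is three-dimensional.

\begin{example}
The definitions of Section \ref{basics} and the first half of Proposition \ref{mult} are valid in any dimension. Consider the space group $P3=p3\times\Z$. Its finite subgroups all lie in $p3$. After moving sites vertically, each of its band representations therefore has the form $V\otimes\ell^2(\Z)$, with $V$ a band representation of $p3$. Evaluating multiplicity functions at the characters $\chi_{r,m}\times1$ shows that $V-W$ is admissible for any atomic insulator. If $F$ is the isometry given by Theorem \ref{p3}, then $F\otimes I$ is local. So every atomic insulator for $P3$ is compact as well.
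\end{example}

\begin{thebibliography}{99}

\bibitem{BEC} B.~Bradlyn, L.~Elcoro, J.~Cano, M.~G.~Vergniory, Z.~Wang, C.~Felser, M.~I.~Aroyo and B.~A.~Bernevig, \emph{Topological quantum chemistry}, Nature \textbf{547} (2017), 298--305.

\bibitem{CMST} L.~Chen, T.~Mazaheri, A.~Seidel and X.~Tang, \emph{The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models}, J. Phys. A \textbf{47} (2014), 152001.

\bibitem{CBG} J.~H.~Conway, H.~Burgiel and C.~Goodman-Strauss, \emph{The Symmetries of Things}, A K Peters, Wellesley, 2008.

\bibitem{EPW} D.~V.~Else, H.~C.~Po and H.~Watanabe, \emph{Fragile topological phases in interacting systems}, Phys. Rev. B \textbf{99} (2019), 125122.

\bibitem{PWV} H.~C.~Po, H.~Watanabe and A.~Vishwanath, \emph{Fragile topology and Wannier obstructions}, Phys. Rev. Lett. \textbf{121} (2018), 126402.

\bibitem{R} N.~Read, \emph{Compactly supported Wannier functions and algebraic $K$-theory}, Phys. Rev. B \textbf{95} (2017), 115309.

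\bibitem{SHR} P.~Sathe, F.~Harper and R.~Roy, \emph{Compactly supported Wannier functions and strictly local projectors}, J. Phys. A \textbf{54} (2021), 335302; arXiv:2008.05528.

\bibitem{SR} P.~Sathe and R.~Roy, \emph{Compact Wannier functions in one dimension}, arXiv:2302.11608.

\bibitem{SB} F.~Schindler and B.~A.~Bernevig, \emph{Noncompact atomic insulators}, Phys. Rev. B \textbf{104} (2021), L201114.

\bibitem{SEX} Z.-D.~Song, L.~Elcoro, Y.-F.~Xu, N.~Regnault and B.~A.~Bernevig, \emph{Fragile phases as affine monoids: classification and material examples}, Phys. Rev. X \textbf{10} (2020), 031001.

\bibitem{Z} J.~Zak, \emph{Symmetry specification of bands in solids}, Phys. Rev. Lett. \textbf{45} (1980), 1025--1028.

\end{thebibliography}

\end{document}
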